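\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathsf{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Decay of Small Non-Linear Perturbations of Expanding Flat Cosmologies for General, Non-Smooth, Equations of State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider flat cosmologies with a positive cosmological constant and a barotropic fluid. Suppose the upward variation of the logarithm of the sound speed grows at most linearly with the number of e-folds. We show that small non-linear perturbations then stay small if and only if $(\rho+p)/n^{4/3}$ stays away from zero as the particle density $n$ tends to zero. In that case the geometry approaches that of de Sitter space exponentially. The sound speed may jump, vanish, or exceed the radiation value, so first order phase transitions and polytropes of every index are covered. Any faster growth of the variation allows a non-linear instability.
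\end{abstract}

\section{Introduction}
\label{sec:intro}

Accelerated expansion is expected to smooth out a fluid, whatever it is made of. After the Newtonian result of \cite{BRR}, Reula \cite{Reula} studied this for the Einstein--Euler equations with a general smooth equation of state. He obtained decay under two pointwise conditions. In terms of the sound speed $c>0$ and the number of e-folds $t$ they read $3c^2<1$ and $3\dot c/c<1-3c^2$.

Stability all the way to vanishing density has since been proved for $p=K\rho$ with $0\le K\le 1/3$ \cite{RS,Speck,LV,HS,Oliynyk}. For non-linear equations of state the most general result we know of is due to Liu and Wei \cite{LW}. It requires an analytic pressure, $c^2\le1/3$ along the background, and a Makino variable obeying several inequalities. It includes Chaplygin gases and polytropes of index between $1$ and $3$. See also \cite{FriedrichEOS} for asymptotically dust or radiation fluids, \cite{Mondal} for hyperbolic sections, and \cite{BFW} for polytropes without cosmological constant. For $K>1/3$ the fluid is expected to leave the state of rest \cite{Rendall}, and \cite{OliynykR,FMO,Marshall} study what happens then. Liu and Wei ask how stability depends on the equation of state in general, and whether a small deviation from a linear one can destroy it.

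The obstacle is that energy estimates differentiate the sound speed, composed with the unknown density, several times in space. We remove it by taking the density itself as time coordinate. The equation of state then enters only through given functions of time, which spatial derivatives do not see. This lets us replace Reula's conditions by
\[
 \int_0^t(3c^2-1)\,dt'\le M,\qquad \int_0^t(\dot c/c)_+\,dt'\le M(1+t),
\]
where $M$ is arbitrary. The second is understood in a sense which allows $c$ to jump and to vanish. Our main result, Theorem~\ref{thm:main}, is that these two conditions imply global existence and decay, with constants that depend on the fluid only through $M$. The first condition is necessary (Theorem~\ref{thm:A}). The linear growth in the second cannot be replaced by any faster one, even for smooth equations of state with sound speed arbitrarily close to a constant (Theorem~\ref{thm:B}).

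In \S\ref{sec:evol} we write the equations in this gauge, starting from Friedrich's Lagrangian frame \cite{Friedrich} as in \cite{Reula}. We then find a symmetric form which survives when $c\to0$. In \S\ref{sec:energy} we let a high order energy grow exponentially, at a rate independent of its order, and recover decay by interpolation.

Several ingredients come from elsewhere. Slices of constant density are common in cosmology \cite{LMS}, and a scalar field serves as time in \cite{BO}. The combination of growing high norms with interpolation is borrowed from work on the big bang \cite{FRS}. The role of the variation of a time dependent propagation speed, and the idea of the counterexample, go back to Colombini, De Giorgi and Spagnolo \cite{CDS}. Linear cosmological perturbations were studied across a phase transition in \cite{SSW} and for an oscillating sound speed in \cite{Cai}. Phase boundaries in spherical symmetry are treated in \cite{CL}.

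We consider only homentropic fluids on the torus. Our perturbations must be small in a Sobolev norm whose order depends on $M$, whereas \cite{Speck,LW} use a fixed low order. When the first condition fails we show that the perturbations do not stay small, but we make no claim about their lifespan.

\section{The evolution equations}
\label{sec:evol}

We use signature $(-,+,+,+)$ and solve
\[
 R_{ab}-\tfrac12Rg_{ab}+\Lambda g_{ab}=(\rho+p)u_au_b+pg_{ab},\qquad \Lambda>0,
\]
with space sections $T^3=(\mathbb R/2\pi\mathbb Z)^3$. (The same $\Lambda$ is negative in the conventions of \cite{Reula}.) An equation of state is a function $\rho(n)$, $0<n\le n_0$, whose derivative $h$ is positive and locally Lipschitz, with
\[
 p=nh-\rho,\qquad c^2=\frac{dp}{d\rho}=\frac{d\ln h}{d\ln n}\in[0,1].
\]
We absorb $\rho(0)$ into $\Lambda$ and normalize the enthalpy by $h(n_0)=1$. Set
\[
 t=\tfrac13\ln(n_0/n),\qquad \kappa=3c^2,\qquad \mu=\rho+p,\qquad H=\sqrt{(\Lambda+\rho)/3}.
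\]
Then $c,h,\mu,H$ are known functions of $t$, and
\begin{equation}
\label{eq:bg}
 \dot h=-\kappa h,\qquad \dot\mu=-(3+\kappa)\mu,\qquad H\dot H=-\mu/2 .
\end{equation}
Conversely, $c(t)$, $\mu(0)$ and $H(0)$ determine the equation of state and $\Lambda$.

Suppose for now that $c$ is smooth. We take $t$ as time and coordinates $x^A$ constant along the flow. We complete $u$ to an orthonormal frame by Fermi transported vectors $e_i$, and write
\[
 u=N^{-1}\partial_t,\qquad e_i=X_i+v_iu,\qquad X_i=e^{-t}f_i^A\partial_A .
\]
The slices $\{t={\rm const}\}$ have metric $\bar g(X_i,X_j)=\delta_{ij}-v_iv_j$. Their unit normal is $\nu=\Gamma(u-v_ie_i)$, where $\Gamma=(1-|v|^2)^{-1/2}$. Thus $|v|$ is the speed of the fluid relative to the surfaces of constant density.

Since $e_i(t)=v_i/N$, Euler's equation gives the acceleration $a_i=\kappa v_i/N$. The connection is therefore
\begin{equation}
\label{eq:conn}
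\begin{aligned}
 \nabla_{\partial_t}u&=\kappa v_je_j, & \nabla_{\partial_t}e_j&=\kappa v_ju,\\
 \nabla_{X_i}u&=\psi_{ij}e_j, & \nabla_{X_i}e_j&=\psi_{ij}u+\gamma_{ijk}e_k,
\end{aligned}
\end{equation}
where the second line defines $\psi$ and $\gamma_{ijk}=-\gamma_{ikj}$. Friedrich's variable is $\chi_{ij}=g(\nabla_{e_i}u,e_j)=\psi_{ij}+v_ia_j$. We use $\psi$ instead, because its equation contains no derivative of $c$. Particle conservation says $\tr\chi=3/N$, so that
\begin{equation}
\label{eq:N}
 N=\frac{3-\kappa|v|^2}{\tr\psi},\qquad L:=N\chi=N\psi+\kappa\,v\otimes v .
\end{equation}
By Einstein's equations the curvature is determined by $H$, $\mu$ and the electric and magnetic parts $W=(E,B)$ of the Weyl tensor. In particular
\[
 g(R(e_i,u)u,e_j)=E_{ij}+(\tfrac12\mu-H^2)\delta_{ij},\qquad
 g(R(u,e_i)e_j,e_k)=\epsilon_{jkl}B_{il}.
\]
From (\ref{eq:conn}) we get
\[
 [\partial_t,X_i]=(\kappa v_i-\dot v_i-X_iN)u-L_{ij}e_j .
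\]
This vector is tangent to the slices, so it equals $-L_{ij}X_j$. That gives the first two equations below. The other two follow by applying $R(\partial_t,X_i)=NR(u,e_i)$ to $u$ and to $e_j$:
\begin{align}
 \dot f&=(\one-L)f, \label{eq:f}\\
 \dot v_i&=\kappa v_i-L_{ij}v_j-X_iN, \label{eq:v}\\
 \dot\psi_{ij}&=\kappa(X_iv_j+v_k\gamma_{ikj})-L_{ik}\psi_{kj}-NE_{ij}+N(H^2-\tfrac12\mu)\delta_{ij}, \label{eq:psi}\\
 \dot\gamma_{ijk}&=-L_{il}\gamma_{ljk}+\kappa(v_j\psi_{ik}-v_k\psi_{ij})+N\epsilon_{jkl}B_{il}. \label{eq:gamma}
\end{align}
The Bianchi evolution equations for a perfect fluid \cite{Friedrich,EvE} have the form
\begin{equation}
\label{eq:W}
 u(W)+\A^ie_i(W)=Q,\qquad
 NQ=-3W+\mathcal B\big((L-\one,\kappa v,N\gamma),W\big)-\tfrac12\mu\,(\hat L,0).
\end{equation}
Here the $\A^i$ are constant symmetric matrices, $\mathcal B$ is a constant bilinear map, and $\hat L$ is the symmetric trace free part of $L$. The left hand side equals $N^{-1}(\one+v_i\A^i)\dot W+\A^iX_iW$.

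The same computations for the pair $X_i,X_j$ give the constraints
\begin{align}
 [X_i,X_j]&=\zeta_{ijk}X_k,\qquad \zeta_{ijk}:=\gamma_{ijk}-\gamma_{jik}+v_i\psi_{jk}-v_j\psi_{ik}, \label{eq:C1}\\
 X_iv_j-X_jv_i&=\psi_{ij}-\psi_{ji}+\zeta_{ijk}v_k, \label{eq:C2}\\
 X_i\psi_{jk}-X_j\psi_{ik}&=\psi_{il}\gamma_{jlk}-\psi_{jl}\gamma_{ilk}+\zeta_{ijl}\psi_{lk}+g(R(X_i,X_j)u,e_k), \label{eq:C3}
\end{align}
and a similar one for $\gamma$. We also record two consequences of (\ref{eq:conn})--(\ref{eq:v}). The second fundamental form of the slices is
\begin{equation}
\label{eq:K}
 K(X_i,X_j)=\Gamma\,(\psi_{ij}-X_iv_j-v_k\gamma_{ikj}-\psi_{ik}v_kv_j),
\end{equation}
and the momentum per particle $q_A=h\,g(u,\partial_A)$ satisfies
\begin{equation}
\label{eq:q}
 v_i=(e^th)^{-1}f_i^Aq_A,\qquad \dot q_A=-h\,\partial_AN .
\end{equation}

Our unknown is
\[
 V=(f-\one,\ \psi-H\one,\ \gamma,\ v,\ W).
\]
All these equations make sense for measurable $c$. By a \emph{solution} we mean a $V$, locally Lipschitz in $t$ with values in $C^\infty(T^3)$, with $\det f>0$, $|v|<1$ and $\tr\psi>0$, which satisfies (\ref{eq:f})--(\ref{eq:W}) and the constraints for almost every $t$. Where $c$ is smooth it is a smooth solution of the Einstein--Euler equations.

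In general $N$ jumps with $c$, but this is a coordinate effect. Replace $t$ by the proper time $\tau=\int_0^tN\,dt'$, which is a locally bi-Lipschitz change of coordinates. The coframe becomes $d\tau-(\partial_A\tau+q_A/h)dx^A$, $e^t(f^{-1})^i_Adx^A$, so the metric is locally Lipschitz. Our equations are Cartan's structure equations. They say that its distributional curvature is locally bounded and satisfies Einstein's equations.

The initial data on $\{n=n_0\}$ are a smooth metric $\mathring g$, a second fundamental form $\mathring K$, and the pull-back $\mathring u$ of $u_a$. They satisfy
\begin{equation}
\label{eq:data}
\begin{aligned}
 {\rm Scal}(\mathring g)+(\tr\mathring K)^2-|\mathring K|^2&=6H(0)^2+2\mu(0)|\mathring u|^2,\\
 {\rm div}\mathring K-d\tr\mathring K&=-\mu(0)\sqrt{1+|\mathring u|^2}\;\mathring u .
\end{aligned}
\end{equation}
Write $\|\cdot\|_k$ for the Sobolev norm of order $k$ on $T^3$, and $|\cdot|_r$ for the $C^r$ norm. The size of the data is
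\[
 \eps=\|\mathring g-\delta\|_k+\|\mathring K-H(0)\delta\|_k+\|\mathring u\|_k .
\]
We get the initial $X_i$ by orthonormalizing the $\partial_A$ with respect to $\mathring g+\mathring u\otimes\mathring u$. The Gauss--Codazzi equations and the Ricci tensor then determine $V(0)$, and $\|V(0)\|_{k-2}\le C\eps$. Neither (\ref{eq:data}) nor $V(0)$ involves $c$.

\subsection{The background solution}
\label{subsec:back}

The solution $V=0$ is the flat Friedmann--Robertson--Walker metric
\[
 -H^{-2}dt^2+e^{2t}\delta_{AB}dx^Adx^B .
\]
We fix an integer $M\ge1$ with
\begin{equation}
\label{eq:M}
 M^{-1}\le H\le M,\qquad \mu(0)\le M .
\end{equation}
Since $\Lambda>0$, this holds for $M$ large. By (\ref{eq:bg}), $\mu\le Me^{-3t}$ and $h\le1$. Our conditions on the fluid are the following.
\begin{enumerate}
\item[(A)] $\int_0^t(3c^2-1)\,dt'\le M$ for all $t\geq0$. Equivalently, $e^th\ge e^{-M}$.
\item[(B)] There is a non-decreasing function $\Phi$, $0\le\Phi(t)\le M(1+t)$, and a division of $[0,\infty)$ at no more than $M$ points, such that $e^{-\Phi}c$ is non-increasing on each piece.
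\end{enumerate}
Since $e^th$ is a constant multiple of $(\rho+p)/n^{4/3}$, condition (A) holds for some $M$ exactly when $\liminf_{n\to0}(\rho+p)/n^{4/3}>0$.

Condition (B) holds with $\Phi=0$ for every convex $p(\rho)$. So both conditions hold for every convex $p(\rho)$ with $p'\le1/3$ at low density. This includes dust, radiation and all polytropes $p=K\rho^{\gamma}$, $\gamma>1$, in the range where $c\le1$. One may also join finitely many such pieces, or insert intervals of constant pressure, which are the mixed phases of first order transitions. The sound speed need not have a limit: $c^2=\frac13+\frac14\sin t$ is allowed.

\subsection{The linearized equations}
\label{subsec:linear}

The linearizations of (\ref{eq:v}) and of the trace of (\ref{eq:psi}) form a closed system. For an integer $\ell\geq1$, let $y$ be the coefficient of $\cos\ell x^1$ in the Fourier series of $(\tr\psi-3H)/3H$. Let $w$ be the coefficient of $\sin\ell x^1$ in that of $v_1$. Up to errors $O(|V|_1^2)$,
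\begin{equation}
\label{eq:lin}
 \dot y=-2(1+\dot H/H)\,y+c^2\omega\,w,\qquad \dot w=(\kappa-1)w-\omega\,y,\qquad \omega=\frac{\ell e^{-t}}H .
\end{equation}
Once $\omega$ is small, $w$ behaves like $(e^th)^{-1}$, which explains (A). If $c>0$, the amplitude $z=(y^2+c^2w^2)^{1/2}$ of a solution of (\ref{eq:lin}) obeys
\begin{equation}
\label{eq:amp}
 -C-|\dot c|/c\ \le\ \dot z/z\ \le\ C+(\dot c/c)_+ ,
\end{equation}
with $C$ independent of $\ell$. This explains (B).

\subsection{The symmetric form}
\label{subsec:sym}

Call a function \emph{regular} if it is smooth in the unknowns near zero and in the parameters $(c,H,\mu)\in[0,1]\times[M^{-1},M]\times[0,M]$. Call a regular function of $V$ \emph{weighted} if its derivative with respect to $v$ is $c$ times a regular function. The functions $N$, $L$ and $Q$ are weighted. So are the undifferentiated terms in (\ref{eq:f}), (\ref{eq:psi}) and (\ref{eq:gamma}).

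Put $\alpha=N/\tr\psi$. By (\ref{eq:N}), $-X_iN=\alpha X_i\tr\psi+2\kappa v_jX_iv_j/\tr\psi$. Using (\ref{eq:C2}) and the contraction $k=j$ of (\ref{eq:C3}) we obtain
\begin{equation}
\label{eq:sym}
 \dot\psi_{ij}=\kappa X_jv_i+F_{ij},\qquad
 \dot v_i=\alpha X_j\psi_{ij}+\frac{2\kappa}{\tr\psi}v_jX_jv_i+F_i ,
\end{equation}
where $F_{ij}$ is weighted and $F_i$ is regular.

This pair is symmetrized by giving $v$ the weight $\kappa/\alpha$. So at top order we control only $cv$. But $v$ appears without a factor $c$ in the principal part of (\ref{eq:W}). To avoid losing a derivative there, we differentiate $W$ once along the frame, and the other unknowns along the coordinates. With $\partial$ denoting the spatial gradient, set
\[
 Y=e^{-t}\partial(f,\psi,\gamma),\qquad Z=c\,e^{-t}\partial v,\qquad P_l=e_l(W),\qquad \U=(V,Y,Z,P).
\]
By (\ref{eq:W}), $u(W)=Q-\A^iP_i$ and $X_lW=P_l-v_lu(W)$ are regular functions of $\U$. Conversely, $\U$ is a regular function of $(V,e^{-t}\partial V)$ which vanishes at the origin. It follows that $e^{-t}\partial F$ is a regular function of $\U$ when $F$ is weighted, and that $c\,e^{-t}\partial F$ is one when $F$ is merely regular.

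Assume that $c$ is smooth and positive. We go through the equations for $\U$, writing dots for regular functions of $\U$.

First, $\dot V$ is a regular function of $\U$, by (\ref{eq:f})--(\ref{eq:W}). So are the time derivatives of the $f$ and $\gamma$ components of $Y$. Differentiating (\ref{eq:sym}) gives, for each coordinate direction,
\[
 \dot Y^\psi_{ij}=3c\,X_jZ_i+\cdots,\qquad
 \dot Z_i=c\,\alpha\,X_jY^\psi_{ij}+\frac{2\kappa}{\tr\psi}v_jX_jZ_i+\frac{\dot c}{c}Z_i+\cdots .
\]
Applying $e_l$ to (\ref{eq:W}) gives
\[
 u(P_l)+\A^ie_i(P_l)=X_lQ+N^{-1}v_l\,\partial_tQ+[u,e_l]W+\A^i[e_i,e_l]W .
\]
The commutators
\[
 [u,e_l]=a_lu-\chi_{lj}e_j,\qquad [e_i,e_l]=(\chi_{il}-\chi_{li})u+(\gamma_{ilk}-\gamma_{lik})e_k
\]
produce regular functions of $\U$. So does $X_lQ$, because $Q$ is weighted. Finally $\partial_tQ=\dot c\,\partial Q/\partial c+\cdots$, and $\partial Q/\partial c$ vanishes at $V=0$. Hence
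\[
 (\one+v_i\A^i)\dot P_l+N\A^iX_iP_l=\dot c\,v_l\,\partial Q/\partial c+\cdots .
\]
Let $S$ be the block diagonal matrix equal to $\one$ on $V$ and $Y$, to $3/\alpha$ on $Z$, and to $\one+v_i\A^i$ on each $P_l$. Let $\Pi$ be the projection on $Z$. Since the background is a solution, we have shown:

\begin{lemma}
\label{lem:sym}
Where $c$ is smooth and positive and $\U$ is small,
\begin{equation}
\label{eq:U}
 \dot\U=e^{-t}\mathcal M^A\partial_A\U+\mathcal F+\dot c\,\mathcal G+\frac{\dot c}{c}\,\Pi\,\U .
\end{equation}
Here $\mathcal M^A,\mathcal F,\mathcal G$ are regular functions of $\U$, with $\mathcal F=O(|\U|)$ and $\mathcal G=O(|\U|^2)$. The matrix $S$ is regular, symmetric and uniformly positive, and it commutes with $\Pi$. The matrices $S\mathcal M^A$ are symmetric, and $\partial S/\partial c=O(|\U|)$.
\end{lemma}

\section{The Energy Argument}
\label{sec:energy}

We begin with a fluid satisfying (\ref{eq:M}) and (A) on a finite interval $[0,T]$. We suppose that this interval is divided at no more than $M$ points, that on the closure of each piece $c$ is smooth with $0<c<1$, and that
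\begin{equation}
\label{eq:Bs}
 \int_0^t(\dot c/c)_+\,dt'\le M(1+t).
\end{equation}
The jumps are not counted in this integral. No constant below depends on $T$, unless we say so. Define
\[
 \E_m=\sum_{|\beta|\le m}\int_{T^3}\langle\partial^\beta\U,S\,\partial^\beta\U\rangle\,dx,\qquad
 \eta=|V|_0+e^{-t}|\partial V|_0+e^{-2t}|\partial^2V|_0 .
\]
For small $\eta$ we have $|\U|_0+e^{-t}|\partial\U|_0\le C\eta$. We use the standard Moser estimates for commutators and compositions \cite[Ch.~13, \S3]{Taylor}. Applied to the terms of (\ref{eq:U}) they give, for $|\beta|\le m$,
\begin{align*}
 e^{-t}\|[\partial^\beta,\mathcal M^A]\partial_A\U\|_0&\le C_me^{-t}|\partial\U|_0\|\U\|_m,\\
 \|\mathcal F-D\mathcal F(0)\U\|_m+\|\mathcal G\|_m&\le C_m|\U|_0\|\U\|_m .
\end{align*}
The matrix $D\mathcal F(0)$ is bounded and constant in space, so its contribution does not depend on $m$. Also $e^{-t}|\partial_A(S\mathcal M^A)|\le C\eta$, $|\partial_tS|\le C+C\eta|\dot c|$, and $0\le S\Pi\le S$. Differentiating $\E_m$ and integrating by parts we obtain:

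\begin{lemma}
\label{lem:energy}
There are $\eta_0,C_0$ depending only on the bounds (\ref{eq:M}), and constants $C_m$ depending also on $m$, with the following property. Wherever $c$ is smooth and positive and $\eta\le\eta_0$,
\[
 \dot\E_m\le\big[\,C_0+2(\dot c/c)_++C_m\,\eta\,(1+|\dot c|)\,\big]\,\E_m .
\]
\end{lemma}

Fix $r\ge0$. We shall choose $m$, and we put $k=m+M+3$. We assume, as a bootstrap hypothesis, that $\eta\le\eta_1$, where $\eta_1$ is small depending on $m$ and $M$.

On each piece, $\int|\dot c|\le1+2\int(\dot c/c)_+$, because $0<c<1$. At a point of division $\U$ jumps but $V$ does not. There we restart with one derivative less, using $\|\U\|_{j-1}\le C_j\|V\|_j$. Take $\eta_1$ so that $C_j\eta_1\le1$ for all $j\le m+M$. Then Lemma~\ref{lem:energy} and (\ref{eq:Bs}) give
\begin{equation}
\label{eq:high}
 \|V(t)\|_m\le C\eps\,e^{C_1t},
\end{equation}
where $C_1$ depends on $M$ but \emph{not on $m$}. From now on $C$ may depend on $M$ and $m$.

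Choose $m$ so large that $\vartheta=(r+2)/(m-3)$ satisfies $\vartheta(1+C_1)\le1/8$. We have the interpolation inequality $|F|_{r+2}\le C|F|_0^{1-\vartheta}\|F\|_{m-1}^{\vartheta}$. Let $F$ be a regular function of $(V,e^{-t}\partial V)$ vanishing at the origin, or $h$ times such a function. By (\ref{eq:high}), for $0\le\theta\le1$ and $d\ge\eps$,
\begin{equation}
\label{eq:interp}
 |F|_0\le d\,e^{-\theta t}\quad\Longrightarrow\quad|F|_{r+2}\le C\,d\,e^{(1/8-\theta)t}.
\end{equation}

We now treat the equations as ordinary differential equations along the flow lines. Some care is needed, because (A) does not force $v$ to decay. Put
\[
 D(t)=|V|_0+|q|_0,\qquad I(t)=\eps+\int_0^te^{-t'/8}D(t')\,dt',
\]
and let $\R$ stand for any term bounded by $Ce^{-7t/8}(\eps+D)$. By (\ref{eq:interp}) with $\theta=0$, $X_iV=\R$. Hence $\zeta=\R$, by (\ref{eq:C1}). Also $\mu V=\R$.

\medskip\noindent\emph{The Weyl tensor.} Equation (\ref{eq:W}) gives $\dot W=-3W+O(\eta|W|)+\R$. Therefore
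\begin{equation}
\label{eq:West}
 |W|_0\le C\eps e^{-t}+C\int_0^te^{-(t-t')}e^{-7t'/8}(\eps+D)\,dt'\le Ce^{-3t/4}I .
\end{equation}

\medskip\noindent\emph{The connection.} We compare it with that of a homogeneous fluid moving through de Sitter space:
\[
 \psi^*=H\Gamma(\one-v\otimes v),\qquad \gamma^*_{ijk}=H\Gamma(v_j\delta_{ik}-v_k\delta_{ij}),\qquad \Delta=\psi-\psi^* .
\]
The pair $(\psi^*,\gamma^*)$ makes $\zeta$ vanish, and $\gamma_{ijk}-\gamma_{jik}$ determines $\gamma$. So $\gamma=\gamma^*+O(\eta|\Delta|)+\R$.

Let $s=|v|^2$, $b_0=(3-\kappa s)/(3-s)$ and $b_1=\kappa-b_0$, so that $3b_0+sb_1=3$. From (\ref{eq:N}) and (\ref{eq:v}),
\begin{equation}
\label{eq:NLv}
\begin{gathered}
 N=\frac{b_0}{H\Gamma}+O(|\Delta|),\qquad L=b_0\one+b_1v\otimes v+O(|\Delta|),\\
 \dot v=b_1(1-s)v+O(\eta|\Delta|)+\R .
\end{gathered}
\end{equation}
Along the model flow $\dot v=b_1(1-s)v$, the direction of $v$ is fixed and $\dot\Gamma=sb_1\Gamma$. So the derivative of $\psi^*$ along it, at fixed $H$, is
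\[
 H\Gamma b_1\,[\,s\one+(s-2)\,v\otimes v\,].
\]
The same expression results from inserting $(\psi^*,\gamma^*)$ in the terms
\[
 \kappa v_k\gamma_{ikj}-L_{ik}\psi_{kj}+NH^2\delta_{ij}
\]
of (\ref{eq:psi}). The derivative of these terms with respect to $\psi$, at $V=0$, is $-2$ times the identity. The remaining terms $-\frac12N\mu\one$ and $\dot H\psi^*/H$ agree at $V=0$, so they differ by $\R$. Hence
\[
 \dot\Delta=-2\Delta+O(\eta|\Delta|)+O(|W|)+\R .
\]
Integrating as in (\ref{eq:West}), we get $|\Delta|_0\le Ce^{-3t/4}I$.

\medskip\noindent\emph{The frame.} Let
\[
 J(v)=\Gamma^{-1/3}\Big(\one+\frac{\Gamma^2}{1+\Gamma}\,v\otimes v\Big).
\]
Its eigenvalues are $\Gamma^{2/3}$ along $v$ and $\Gamma^{-1/3}$ orthogonally to $v$. Those of $(b_0-1)\one+b_1v\otimes v$ are $\frac23sb_1$ and $-\frac13sb_1$. So (\ref{eq:NLv}) gives $\dot J=J(L-\one)+O(|\Delta|)+\R$. By (\ref{eq:f}),
\begin{equation}
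\label{eq:Jf}
 |\partial_t(Jf)|_0\le Ce^{-3t/4}(I+D),\qquad\text{and so}\qquad |Jf-\one|_0\le CI .
\end{equation}

\medskip\noindent\emph{The velocity.} By (\ref{eq:NLv}), $|N-H^{-1}|\le C(|\Delta|+s)$. By (\ref{eq:q}), $hs\le Ce^{-t}|q||v|$. Thus $|h(N-H^{-1})|_0\le Ce^{-3t/4}(I+D)$. Now (\ref{eq:q}) and (\ref{eq:interp}) give
\begin{equation}
\label{eq:qest}
 |\dot q|_{r+1}\le Ce^{-5t/8}(I+D),\qquad\text{and so}\qquad |q|_0\le CI .
\end{equation}
Condition (A) is used only at this point: with (\ref{eq:q}) it gives $|v|_0\le CI$.

\medskip
It follows that $f-\one$ and $\psi-H\one$ are $O(I)$. So is $\gamma$, since (\ref{eq:gamma}) reads $\dot\gamma=-\gamma+O(\eta|\gamma|)+O(|v|+|W|)$. Altogether $D\le CI$. Then $\dot I\le Ce^{-t/8}I$, and so $I+D\le C\eps$. By (\ref{eq:interp}), $\eta\le C\eps$. For small $\eps$ this improves the bootstrap hypothesis.

A further use of (\ref{eq:interp}) bounds $W$, $\Delta$ and $\partial_t(Jf)$ in $C^{r+2}$ by $C\eps e^{-5t/8}$. With (\ref{eq:qest}), $Jf-\one$ and $q$ are then $O(\eps)$ in $C^{r+1}$. The identity $\Gamma^{2/3}v=(e^th)^{-1}(Jf)q$ now bounds $v$, and hence $f$ and $\psi$, in $C^{r+1}$. Equation (\ref{eq:C1}) bounds $\gamma$ and $\gamma-\gamma^*$ in $C^r$. Finally, inserting $(\psi^*,\gamma^*)$ in (\ref{eq:K}) and dropping $X_iv_j$ gives exactly $H\bar g$. We conclude that
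\begin{equation}
\label{eq:final}
\begin{gathered}
 |V|_r\le C\eps,\qquad |v|_r\le \frac{C\eps}{e^th},\\
 |W|_r+|K-H\bar g|_r+|\partial_t(Jf)|_r+|\dot q|_r\le C\eps\,e^{-t/2},
\end{gathered}
\end{equation}
where $K-H\bar g$ is expressed in the frame $X_i$.

It remains to produce the solution. For a smooth equation of state with $0<c<1$ and $\rho+p>0$, and also for dust, smooth data satisfying the constraints have a smooth local development, unique up to isometry \cite{CB}. We apply this after extending $c$ smoothly beyond the piece in question. On the initial slice $u(t)=\tr\psi/(3-\kappa|v|^2)>0$, so our gauge can be set up near it.

While $\eta\le\eta_0$, Lemma~\ref{lem:energy} bounds every Sobolev norm of $V$ in terms of $M$, $T$ and the data. The equations then bound the time derivatives. So the solution extends smoothly to the end of any interval on which the bootstrap hypothesis holds. There it induces data satisfying the constraints, and it can be continued. At a point of division we continue with the next piece of the equation of state. This is possible because the constraints and $V$ do not involve $c$. Thus we have:

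\begin{theorem}
\label{thm:smooth}
Given $M$ and $r$ there are $k,\eps_0,C$ such that, for every piecewise smooth fluid as above and all data with $\eps\le\eps_0$, a solution exists on $[0,T]$ and satisfies (\ref{eq:final}). Each of its Sobolev norms is bounded in terms of $M$, $T$ and the data.
\end{theorem}

\subsection{A variant for the case in which $c$ is not smooth or not positive}
\label{subsec:variant}

Assume now only (\ref{eq:M}), (A) and (B), and fix $T$. For $0<\delta<1$ consider on each piece the bounded function $\ln[(c+\delta)/(1+2\delta)]$. By (B), its increments are at most those of $\Phi$. Extend it by constants outside the piece, mollify it at scale $\delta$, and call the result $\ln c_\delta$.

Then $0<c_\delta<1$, and $c_\delta\to c$ almost everywhere. Moreover
\[
 \int_0^t(\dot c_\delta/c_\delta)_+\,dt'\le\Phi(t+\delta)\le2M(1+t).
\]
Define $h_\delta,\mu_\delta,H_\delta$ by (\ref{eq:bg}) with unchanged initial values, so that (\ref{eq:data}) still holds. They converge uniformly on $[0,T]$. For small $\delta$, Theorem~\ref{thm:smooth} therefore applies with $2M$ in place of $M$.

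The resulting solutions $V_\delta$ are bounded in every Sobolev norm on $[0,T]$. So are the $\dot V_\delta$, because (\ref{eq:f})--(\ref{eq:W}) do not contain $\dot c$. A subsequence converges in $C([0,T];C^\infty(T^3))$. The constraints pass to the limit. By dominated convergence so do the time integrated equations, and (\ref{eq:final}) holds for the limit, the bounds on time derivatives almost everywhere. A diagonal argument gives a solution for all $t\ge0$.

For uniqueness, suppose that a second solution agrees with this one up to $t_0$. By (B), on some interval $(t_0,t_1)$ either $c$ vanishes identically, or it is bounded below and of bounded variation.

In the first case both solutions are smooth solutions for dust, with cosmological constant $\Lambda-p$. They agree by \cite{CB}, because the gauge is fixed geometrically.

In the second case both solutions satisfy (\ref{eq:f}), (\ref{eq:gamma}), (\ref{eq:W}) and (\ref{eq:sym}). This system is symmetrized by the weights $\kappa/\alpha$ on $v$, $\one+v_i\A^i$ on $W$, and $\one$ on the rest. These weights are uniformly positive and of bounded variation in time. The usual $L^2$ estimate for the difference $V'$ of the two solutions gives
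\[
 \|V'(t)\|_0^2\le C\int_{(t_0,t]}\|V'\|_0^2\,(dt'+|dc|).
\]
The measure of $(t_0,t]$ tends to zero as $t\to t_0$, so $V'$ vanishes for a while after $t_0$. By continuity the two solutions coincide.

Next take a future directed causal geodesic, with affine parameter $\sigma$ and tangent $p^0u+p^ie_i$. Then
\[
 \frac{dp^0}{d\sigma}=-\chi_{ij}p^ip^j-p^0a_ip^i,\qquad \frac{dt}{d\sigma}=\frac{p^0+v_ip^i}{N}.
\]
We have $\chi=H\one+O(\eps)$ and $a=O(\eps)$, while $(p^0)^2-p^ip^i$ is constant. So $p^0$ decreases whenever it is large, and $dt/d\sigma$ is bounded. Since $t\to\infty$ along an inextendible geodesic, $\sigma$ is unbounded.

Finally, the vectors $\Gamma^{1/3}J_{ij}X_j$ are orthonormal for $\bar g$. So $Jf$ is an orthonormal frame for $e^{-2t}\Gamma^{2/3}\bar g$, and by (\ref{eq:final}) this metric converges. We have proved our main result.

\begin{theorem}
\label{thm:main}
Given $M$ and $r$ there are $k,\eps_0,C$ with the following property. Let the equation of state satisfy (\ref{eq:M}), (A) and (B). Then all smooth data satisfying (\ref{eq:data}) with $\eps\le\eps_0$ have a unique solution on $[0,\infty)\times T^3$, and it is future causally geodesically complete. There are a metric $g_\infty$ and a one-form $q_\infty$ on $T^3$ such that, for all $t\ge0$,
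\begin{gather*}
 |V|_r\le C\eps,\qquad |v|_r\le\frac{C\eps}{e^th(t)},\\
 |W|_r+|K-H\bar g|_r+|e^{-2t}\Gamma^{2/3}\bar g-g_\infty|_r+|q-q_\infty|_r\le C\eps\,e^{-t/2}.
\end{gather*}
\end{theorem}

Remarks:
\begin{enumerate}
\item Since $W$ and $\mu$ decay exponentially, the curvature tends exponentially to that of de Sitter space. Proper time along the flow is comparable to $t$.

\item The constants do not depend on a lower bound for $c$. For instance, one $\eps_0$ serves for all $p=K\rho$ with $0\le K\le1/3$.

\item Suppose the equation of state is smooth, with $0<c<1$, on a neighborhood of $n_0$. Then the initial density need not be constant. By Cauchy stability and the implicit function theorem, the development of any small perturbation contains $\{n=n_0\}$ as a graph. The data induced there are small, with the loss of a fixed number of derivatives.
\end{enumerate}

\subsection{The case in which one of the conditions fails}
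\label{subsec:sharp}

We first consider (A). For small $\lambda>0$ let $b=\mu(0)\lambda\sqrt{1+\lambda^2}$, and take
\begin{gather*}
 \mathring g=\delta,\qquad \mathring u=\lambda(\cos x^1\,dx^2+\sin x^1\,dx^3),\\
 \mathring K_{12}=-b\sin x^1,\qquad \mathring K_{13}=b\cos x^1,\qquad \mathring K_{23}=0 .
\end{gather*}
Let the three diagonal entries of $\mathring K$ equal $[H(0)^2+(b^2+\mu(0)\lambda^2)/3]^{1/2}$. These data satisfy (\ref{eq:data}), and $\eps=O(\lambda)$ for every $k$.

By (\ref{eq:q}), the integral of $q$ over the circle $x^1=x^3=0$ is conserved, which is Kelvin's theorem. It equals $2\pi\lambda$, so $|q|_0\ge\lambda$ at all times. Using (\ref{eq:q}) once more we get:

\begin{theorem}
\label{thm:A}
For any equation of state, a solution with these data satisfies $|v|_0\ge\lambda/(2e^th)$ at every time at which $f-\one$ has operator norm at most $1/2$ on $T^3$. Consequently, among the fluids satisfying (B), all small perturbations stay small if and only if $\inf e^th>0$. In that case $v$ tends to zero for all of them if and only if $e^th\to\infty$. It does so exponentially if and only if $e^th$ grows exponentially.
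\end{theorem}

We now turn to (B). Fix $0<c_-<c_+<1/\sqrt3$. Fix also a non-decreasing function $\Theta\ge0$ with $\Theta(t)/t\to\infty$, and values $\mu(0)<3H(0)^2$. Every $c$ with values in $[c_-,c_+]$ then satisfies (A) and (\ref{eq:M}), with one and the same $M$. We construct $c$ in stages $i=1,2,\dots$, and the constants $C$ below are independent of $i$. Put
\[
 G(t)=\exp\int_0^t(\dot c/c)_+\,dt' .
\]

For an integer $\ell$ and small $\lambda\ell$ we use the data
\[
 \mathring g=\delta,\qquad \mathring K={\rm diag}(k_1,k_2,k_2),\qquad k_2=H(0)+\lambda\cos\ell x^1,\qquad \mathring u=b(x^1)\,dx^1 .
\]
The constraints (\ref{eq:data}) determine $b$ and $k_1$ through
\[
 \mu(0)\,b\sqrt{1+b^2}=2\,\partial_1k_2,\qquad 2k_1k_2+k_2^2=3H(0)^2+\mu(0)b^2 .
\]
For these data $\eps\le C_k\lambda\ell^{k+1}$. The Fourier coefficients of \S\ref{subsec:linear} are initially $\lambda(y_0,w_0)+O(\lambda^2\ell^C)$, with $w_0=-2\ell/\mu(0)$. Let $z$ be the amplitude of the solution of (\ref{eq:lin}) which starts at $(y_0,w_0)$.

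Suppose that $c$ has been defined up to some time $T'$, and equals $c_-$ near $T'$. Keep $c=c_-$ until a much later time $T$, and let $\ell=\lceil iTe^T\rceil$. We take $T$ so large that $\ell\le e^{2T}$ and $\int_0^T|\dot c|/c\le T$. Then $G(T)\le\ell$, and (\ref{eq:amp}) gives $z(T)\ge\ell^{-C}$.

Write $(y,cw)=z(\cos\varphi,-\sin\varphi)$. While $c$ is constant, $\dot\varphi=c\,\omega+O(1)$, which is comparable to $iT$ on $[T,T+1]$. On this interval we raise $c$ to $c_+$ whenever $y=0$, and lower it to $c_-$ at the next zero of $w$. We stop after the last full cycle. Each rise multiplies $z$ by $c_+/c_-$, each fall leaves $z$ unchanged, and neither changes $\varphi$. The number of cycles is comparable to $iT$.

Now smooth the jumps monotonically over very short intervals. The solutions of (\ref{eq:bg}) and (\ref{eq:lin}) depend continuously on $c\in L^1$, so this changes $z(T+1)$ by at most a factor $2$. With $G_*=G(T+1)$ we obtain
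\begin{equation}
\label{eq:gain}
 z(T+1)\ge\ell^{-C}G_*,\qquad G_*\ge\ell^{\,i/C}.
\end{equation}
The variation added at this stage is at most $CiT$. So for $T$ large enough we also have $\int_0^{T+1}|\dot c|/c\le\min\{\Theta(T),\ell\}$. This completes stage $i$.

We pass to the non-linear equations in the manner of \cite{GS}. As long as $\eta\le1/\ell$ and $t\le T+1$, Lemma~\ref{lem:energy} with $m=4$ gives
\[
 |V(t)|_2\le\ell^C\lambda\,G(t).
\]
Take $\lambda=\ell^{-d}/G_*$, where $d$ is a large number independent of $i$. Then the bound on $\eta$ improves itself, and the solution exists up to $T+1$.

Its Fourier coefficients $(y,w)$ satisfy (\ref{eq:lin}) with a source bounded by $\ell^C\lambda^2G(t)^2$. By (\ref{eq:amp}), the propagator of (\ref{eq:lin}) from $t$ to $T+1$ is bounded by $\ell^CG_*/G(t)$. Duhamel's formula and (\ref{eq:gain}) give, at time $T+1$,
\[
 |y|+|w|\ \ge\ \ell^{-C}\lambda G_*-\ell^C\lambda^2G_*^2\ \ge\ \tfrac12\ell^{-C-d},
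\]
provided $d>2C$ and $i$ is large. Hence $|V(T+1)|_r\ge\ell^{\,r-C-d}/C$, which tends to infinity with $i$ once $r>C+d$. On the other hand $\eps\le C_k\ell^{\,k+1-i/C}$, which tends to zero for every $k$. We have proved:

\begin{theorem}
\label{thm:B}
Let $0<c_-<c_+<1/\sqrt3$, and let $\Theta\ge0$ be non-decreasing with $\Theta(t)/t\to\infty$. There is an equation of state, smooth for $n>0$, with
\[
 c_-\le c\le c_+,\qquad \int_0^t|\dot c|/c\;dt'\le\Theta(t),
\]
whose flat cosmology with $\Lambda>0$ is non-linearly unstable in the following sense. There are an integer $r$, times $T_i$, and data converging in $C^\infty$ to those of the background, whose solutions $V_i$ exist on $[0,T_i]$ and satisfy $|V_i(T_i)|_r\to\infty$.
\end{theorem}

\end{document}
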